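\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Std}{\mathbf{Setoids}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\atom}{\mathrm{atom}}
\newcommand{\refl}{\mathrm{ref}}
\newcommand{\UIP}{\mathrm{UIP}_U}
\newcommand{\set}{\mathrm{set}}
\newcommand{\Sp}{\mathrm{S}}
\newcommand{\vf}{\varphi}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}

\title{Transferring set theory to the category of all setoids in type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Palmgren and Wilander proved, in intensional Martin-L\"of type theory, that the category of sets of Aczel's model of CZF is isomorphic to a category of setoids. Set theory thereby applies to the setoids that are represented in the model. In this paper we remove the restriction to representable setoids. Without adding anything to the type theory, we exhibit the category of \emph{all} small setoids as the category of sets of a Kripke model of CZFU, constructive set theory with atoms. A first-order categorical theorem of CZFU holds for setoids if no existential quantifier over objects occurs negatively in it, and also if it can be proved with Replacement in place of Strong Collection. This is sharp: unrestricted transfer is equivalent to uniqueness of identity proofs for small types, and so is the transfer of one theorem with a single negative existential quantifier over objects. We also determine when one ordinary model can replace the Kripke model, and show that even extensional type theory provides no such model. The same countermodel shows that Aczel's model need not satisfy the presentation axiom.
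\end{abstract}

\maketitle

\section{Introduction}

Sets are usually rendered in intensional Martin-L\"of type theory (MLTT) as setoids. Arguments about families of setoids involve transport functions, and these raise coherence problems that have no counterpart in set theory. Palmgren and Wilander \cite{PW} proposed to avoid such problems by reasoning in Aczel's model $V$ of constructive set theory, CZF \cite{A1}. Each set $u$ of the model determines a setoid $R(u)$, and their main theorem says that the resulting category $\CC(V,\bar R)$ of setoids is isomorphic to the category of sets of $V$. Categorical theorems of CZF therefore hold in $\CC(V,\bar R)$. The setoids that one meets in type theory are, however, not given as sets of $V$, and the theorem says nothing about an arbitrary one.

In this paper we extend the correspondence to the category $\Std$ of all small setoids, and find its exact limits. For a setoid $M$, let $V(M)$ be the universe of iterative sets with atoms from $M$. It models the theory CZFU of \cite{PW}. We let $M$ vary along injections and define two forcing relations on the resulting system (Sections \ref{sec:sets} and \ref{sec:forcing}). The main result, Theorem \ref{main}, identifies $\Std$ with the category of sets of this system and computes first-order truth in $\Std$ by forcing. It follows that a categorical theorem of CZFU holds in $\Std$, provably in MLTT, under either of two conditions (Corollary \ref{transfer}):
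\begin{itemize}
\item no existential quantifier over objects occurs negatively in it, as is the case for all prenex sentences;
\item it has a proof that uses Replacement in place of Strong Collection.
\end{itemize}
The conditions cannot both be dropped, since transfer of all theorems is \emph{equivalent} to uniqueness of identity proofs for small types (Theorem \ref{uip}). One might hope for still more, namely that $\Std$ is equivalent to the category of sets of a single ordinary model. We characterize when this happens (Theorem \ref{single}) and show that it is unprovable even in extensional type theory (Theorem \ref{indep}). Nor can that theory prove that $\CC(V,\bar R)$ and $\Std$ satisfy the same sentences.

The correspondence of \cite{PW} was developed further by Palmgren \cite{P19} and, under univalence, by Gratzer, Gylterud, M\"ortberg and Stenholm \cite{GGMS}. These works concern the representable sets, while Pitts \cite{Pi} uses closed universes of codes. Wilander \cite{W} made all small setoids into a category with equality on objects by assuming a principle of unique substitutions; see also \cite{P17}. Emmenegger and Palmgren \cite{EP} proved that $\Std$ satisfies a finite list of categorical axioms, CETCS. The idea of realizing a given category as a category of sets, by means of atoms and forcing, is due to Awodey, Butz, Simpson and Streicher \cite{ABSS}; see \cite{AW} for a predicative version and \cite{Sh1,Sh2} for Shulman's comparison of material and structural set theories. Those constructions are not carried out in intensional type theory, where the obstruction of Theorem \ref{uip} arises. That atoms can separate Replacement from Collection is well known in classical set theory; see e.g.\ \cite{Y}.

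\section{Setoids and the language of categories} \label{sec:setoids}

By MLTT we mean intensional type theory with $\Pi$, $\Sigma$, $+$, identity types $\Id$, finite types $N_k$, natural numbers $N$, W-types, and one universe $U$ closed under these. Neither function extensionality nor an elimination rule for $U$ is assumed. Types in $U$ are called \emph{small}, and their codes are suppressed. Propositions are read as types. Thus a proof of $(\forall x:A)(\exists y:B)\vf$ yields a function $A\to B$, and we refer to this as \emph{choice}.

A setoid $A=(|A|,=_A)$ is \emph{locally small} if $=_A$ takes values in $U$, and \emph{small} if in addition $|A|:U$. We write $\Ext(A,B)$ for the setoid of extensional functions with pointwise equality. The small setoids and extensional functions form an E-category $\Std$, that is, a category with setoids of arrows but no equality on objects.

A \emph{family} $F$ over a setoid $A$ consists of small setoids $F(a)$ and transport functions $F(p)\in\Ext(F(a),F(b))$ for $p:a=_Ab$, which are independent of $p$ and respect reflexivity and transitivity. It is \emph{universal} if every small setoid is isomorphic to some $F(a)$. As in \cite{PW}, $\CC(A,F)$ is the category whose setoid of objects is $A$ and whose arrows are the triples $(a,b,h)$ with $h\in\Ext(F(a),F(b))$. Two arrows $(a,b,h)$, $(a',b',h')$ are equal if $F(q)h=h'F(p)$ for some $p:a=a'$ and $q:b=b'$. Composition inserts a transport function between the two maps.

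A type $A$ has \emph{uniqueness of identity proofs} (UIP) if any two elements of any $\Id_A(x,y)$ are identical. Let $\UIP$ be the statement that all small types have UIP. It is not provable in MLTT \cite{HS}. We shall use the argument of Hedberg \cite{He} in the following form, which shows in particular that $N_2$ has UIP.

\begin{lem} \label{hedberg}
Let $a:A$. Suppose that for each $x:A$ there is $k_x:\Id(a,x)\to\Id(a,x)$, any two values of which are identical. Then any two elements of $\Id(a,x)$ are identical.
\end{lem}
\begin{proof}
By $\Id$-elimination, each $p:\Id(a,x)$ is identical to $k_x(p)\circ k_a(\refl(a))^{-1}$.
\end{proof}

The \emph{language of categories} \cite[Section 3]{Sh2} has variables $X,Y,\dots$ for objects and $f:X\to Y$ for arrows. Arrow terms are built with identities and composition, and the atomic formulas are equations between parallel arrow terms. All connectives are allowed, as are quantifiers over objects and over arrows. Negation is defined by $\to$ and $\bot$. Each formula has an evident interpretation as a type in any E-category.

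An occurrence of a subformula is \emph{negative} if it lies in the antecedents of an odd number of implications, and \emph{positive} otherwise. A formula is \emph{$\exists$-positive} if all its existential quantifiers \emph{over objects} occur positively, and \emph{$\exists$-negative} if they all occur negatively. Quantifiers over arrows are unrestricted.

An arrow $e:X\to Y$ is \emph{onto} if every arrow from a terminal object to $Y$ factors through $e$. In $\Std$ this means that $e$ is surjective. An object $P$ is \emph{projective} if arrows out of $P$ lift along onto arrows. These notions, like ``terminal'', ``mono'' and ``pullback'', are expressed with no existential quantifier over objects. Let EP be the sentence
$$\forall X\,\exists P\,\exists e:P\to X\;(P\text{ is projective}\land e\text{ is onto}).$$
It is well known that EP holds in $\Std$. Indeed $(|X|,\Id)$ maps onto $X$, and it is projective by choice, since every function out of it is extensional.

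\section{Iterative sets over varying atoms} \label{sec:sets}

\subsection{Set theory with atoms}

The theory CZFU \cite[Section 5.4]{PW} is based on intuitionistic logic with equality and has predicates $\in$ and $\Sp$ (``is a set''). Its axioms say that $\Sp$ is decidable, that only sets have members, and that sets are extensional. Further it has Union, Pairing, Infinity, Bounded Separation, Set Induction, and two collection schemata. To state these, abbreviate
$$\vf[a,b]\;\equiv\;(\forall x\in a)(\exists y\in b)\vf\land(\forall y\in b)(\exists x\in a)\vf,$$
and write $\exists^{\Sp}$ for quantification over sets.
\begin{itemize}
\item[] \emph{Subset Collection:} $\forall a\,b\,\exists^{\Sp}c\,\forall w\,\bigl((\forall x\in a)(\exists y\in b)\vf(x,y,w)\to(\exists d\in c)\vf[a,d]\bigr)$.
\item[] \emph{Strong Collection:} $\forall a\,\bigl((\forall x\in a)\exists y\,\vf(x,y)\to\exists^{\Sp}b\,\vf[a,b]\bigr)$.
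\end{itemize}
\emph{Replacement} is Strong Collection with $\exists!y$ in the hypothesis. Let $\mathrm{CZFU}_R$ be CZFU with Replacement instead of Strong Collection. Adding $\forall x\,\Sp(x)$ to CZFU gives CZF.

The \emph{regular extension axiom}, REA \cite{A3}, says that every $u$ belongs to a transitive set $r$ with the following property, where $\vf$ is $\langle x,y\rangle\in w$: for every set $a\in r$ and every $w$, if $(\forall x\in a)(\exists y\in r)\vf$, then $\vf[a,b]$ for some set $b\in r$.

A formula $\vf$ of the language of categories has a translation $\vf^{\set}$. Object variables range over sets. A variable $f:X\to Y$ ranges over the functions from $X$ to $Y$, that is, the total functional sets of pairs. An equation becomes the bounded formula saying that the two composites agree on all members of their domain. The sentence $\mathrm{EP}^{\set}$ is the \emph{presentation axiom}, PAx.

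\subsection{The universes $V(M)$}

Let $M$ be a locally small setoid. The W-type $V(M)$ has elements $\sup(a,f)$, for $a:U$ and $f:a\to V(M)$, and $\atom(m)$, for $m\in M$. The predicate $\Sp$ holds of those of the first kind. If $u=\sup(a,f)$, write $\bar u$ for $a$ and $u_x$ for $f(x)$. For an atom let $\bar u=N_0$. Equality is defined by recursion, with values in $U$. Atoms are compared in $M$, no atom equals a set, and for sets
$$u=v\iff(\forall x:\bar u)(\exists y:\bar v)\,u_x=v_y\;\land\;(\forall y:\bar v)(\exists x:\bar u)\,u_x=v_y.$$
Membership $v\in u$ means $(\exists x:\bar u)\,v=u_x$. A quantifier bounded by $u$ amounts to a quantifier over $\bar u$, so every bounded formula has a small truth value. Aczel's $V$ is $V(\emptyset)$.

Let $R(u)$ be the small setoid on $\bar u$ in which $x$ and $y$ are equal when $u_x=u_y$. For $p:u=v$ there is a unique map $\bar R(p):R(u)\to R(v)$ with $v_{\bar R(p)(x)}=u_x$. By uniqueness this gives a family $\bar R$ over the setoid $V^{\Sp}(M)$ of sets of $V(M)$. Let $\VV(M)$ be the category of sets of $V(M)$, whose arrows are the triples $\langle\langle u,v\rangle,w\rangle$ with $w$ a function from $u$ to $v$. For sets $u,v$ and $h\in\Ext(R(u),R(v))$ put
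$$\gamma(h)=\sup(\bar u,\lambda x.\langle u_x,v_{h(x)}\rangle).$$
For $M=\emptyset$ the following is the main theorem of \cite{PW}, and its proof carries over.

\begin{prop} \label{graphs}
The map $\gamma$ is a bijection from $\Ext(R(u),R(v))$ to the setoid of functions from $u$ to $v$, and it preserves identities and composition. Hence $\CC(V^{\Sp}(M),\bar R)\cong\VV(M)$, and $R$ is a full and faithful E-functor $\VV(M)\to\Std$.
\end{prop}
\begin{proof}
Clearly $\gamma(h)$ is a function, and $\gamma(h)=\gamma(h')$ iff $v_{h(x)}=v_{h'(x)}$ for all $x$. If $w$ is a function from $u$ to $v$, choice gives $h:\bar u\to\bar v$ with $\langle u_x,v_{h(x)}\rangle\in w$ for all $x$. As $w$ is functional, $h$ is extensional and $w=\gamma(h)$. Identities and composites are preserved by inspection. Composing $h$ with transport functions does not change $\gamma(h)$. So $(u,v,h)$ and $(u',v',h')$ are equal arrows iff $u=u'$, $v=v'$ and $\gamma(h)=\gamma(h')$. Therefore $(u,v,h)\mapsto\langle\langle u,v\rangle,\gamma(h)\rangle$ is an isomorphism of categories.
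\end{proof}

\subsection{Extensions}

A \emph{stage} is a small setoid, and an \emph{extension} $i:M\to M'$ is an injective extensional function between stages. It acts on $V(M)$ by
$$i\,\atom(m)=\atom(i(m)),\qquad i\sup(a,f)=\sup(a,\lambda x.\,i f(x)).$$
Induction on trees shows that the action respects identities, composition and pointwise equality of extensions, and that $iu=iv$ iff $u=v$. After a case distinction on $u$, the tree $iu$ has the index type $\bar u$ and the members $iu_x$. Consequently the action preserves and reflects the truth of bounded formulas. Moreover the identity on $\bar u$ is an isomorphism $R(u)\cong R(iu)$, under which $i\gamma(h)=\gamma(h)$.

The next lemma is the only source of the hypothesis $\UIP$ in our positive results.

\begin{lem}[Amalgamation] \label{amalg}
Let $D$ be a small type with UIP, and let $i_d:M\to M_d$ $(d:D)$ be extensions. There are a stage $K$ and extensions $k:M\to K$ and $k_d:M_d\to K$ with $k_di_d=k$. For $D=N_2$ they have the further property that, if $k_0v=k_1v'$ in $V(K)$, then $v=i_0w$ for some $w\in V(M)$.
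\end{lem}
\begin{proof}
Let $|K|=|M|+(\Sigma d:D)|M_d|$, with $k$ and $k_d$ the inclusions. Say that $k(m')$ \emph{comes from} $m\in M$ if $m'=m$, and that $k_d(y)$ comes from $m$ if $y=i_d(m)$. Since the $i_d$ are injective, $m$ is unique when it exists. Declare two elements equal if they come from a common $m$, or if they are $k_d(y)$ and $k_{d'}(y')$ and some $p:\Id(d,d')$ transports $y$ to an element equal to $y'$ in $M_{d'}$. By $\Id$-elimination the second alternative is symmetric and transitive, and preserves ``comes from $m$''. So we have an equivalence relation. The inclusions are extensional, $k$ is injective, and $k_di_d=k$.

Suppose $k_d(y)=k_d(y')$. In the first alternative $y=i_d(m)=y'$. In the second, $p:\Id(d,d)$ is identical to $\refl(d)$ by UIP, so again $y=y'$.

The last claim is proved by induction on $v$, for all $v'$. For atoms it holds since $\Id(0,1)$ is empty, which leaves only the first alternative. If $v$ is a set, then each $k_0v_x$ equals some $k_1v'_y$. By induction $v_x=i_0f(x)$ for some $f(x)\in V(M)$, and we take $w=\sup(\bar v,f)$.
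\end{proof}

\section{Forcing} \label{sec:forcing}

\subsection{Two forcing relations}

Let $\vf$ be a formula of set theory with parameters in $V(M)$. For an extension $i$, let $i\vf$ be the result of applying $i$ to the parameters. We define types $M\Vdash_0\vf$ and $M\Vdash_1\vf$ by external recursion on $\vf$, and write $\Vdash$ for either relation. An atomic formula, or $\bot$, is forced at $M$ if it is true in $V(M)$. Conjunction and disjunction are interpreted componentwise. Further:
\begin{align*}
M\Vdash\vf\to\psi&\iff\text{for all } i:M\to M',\ M'\Vdash i\vf\text{ implies }M'\Vdash i\psi,\\
M\Vdash\forall y\,\vf&\iff\text{for all } i:M\to M'\text{ and }v\in V(M'),\ M'\Vdash(i\vf)(v),\\
M\Vdash_0\exists y\,\vf&\iff\text{for some }v\in V(M),\ M\Vdash_0\vf(v),\\
M\Vdash_1\exists y\,\vf&\iff\text{for some } i:M\to M'\text{ and }v\in V(M'),\ M'\Vdash_1(i\vf)(v).
\end{align*}
Thus $\Vdash_0$ is ordinary Kripke forcing, whereas $\Vdash_1$ allows a witness to use new atoms. The stages form a type, so no second universe is needed. An immediate induction shows that both relations respect equality of parameters. We use this tacitly.

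\begin{lem} \label{basic}
Let $i:M\to M'$ be an extension.
\begin{enumerate}
\item[(a)] If $M\Vdash\vf$, then $M'\Vdash i\vf$.
\item[(b)] If $M'\Vdash_1i\vf$, then $M\Vdash_1\vf$.
\item[(c)] $M\Vdash(\forall y\in u)\vf(y)$ iff $M\Vdash\vf(u_x)$ for all $x:\bar u$, and likewise for $\exists$. A bounded formula is forced at $M$ iff it is true in $V(M)$.
\item[(d)] The formulas forced at $M$ are closed under intuitionistic logic with equality.
\end{enumerate}
\end{lem}
\begin{proof}
We prove (a) and (b) by simultaneous induction on $\vf$. The cases of atomic formulas, $\land$ and $\lor$ are clear, and so is (a) for $\exists$ under $\Vdash_0$. Composing extensions gives (a) for $\to$ and $\forall$, and (b) for $\exists$. Three cases remain, all about $\Vdash_1$. Given another extension $j:M\to M''$, Lemma \ref{amalg} for $D=N_2$ provides $k':M'\to K$ and $k'':M''\to K$ with $k'i=k''j$.
\begin{itemize}
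\item If $j$ and $v$ witness $M\Vdash_1\exists y\,\vf$, then $k'$ and $k''v$ witness $M'\Vdash_1i\exists y\,\vf$, by (a) for $\vf$.
\item If $M'\Vdash_1i\forall y\,\vf$ and $v\in V(M'')$, then $K\Vdash_1(k''j\vf)(k''v)$. So $M''\Vdash_1(j\vf)(v)$, by (b) for $\vf$.
\item If $M'\Vdash_1i(\vf\to\psi)$ and $M''\Vdash_1j\vf$, then $K$ forces $k''j\vf$ by (a), and hence $k''j\psi$. So $M''\Vdash_1j\psi$ by (b).
\end{itemize}

For (c), note that every member of $iu$ equals some $iu_x$. The claim for $\forall$ then follows from (a). The claim for $\exists$ is immediate for $\Vdash_0$, and follows from (b) for $\Vdash_1$. The assertion on bounded formulas follows by induction, as their truth is invariant under extensions.

Part (d) is the usual induction on natural deductions for Kripke models. Only $\exists$-elimination for $\Vdash_1$ is new. There one moves the open assumptions to the stage of the witness by (a), derives the conclusion at that stage, and brings it back by (b).
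\end{proof}

\subsection{The axioms}

The witnesses below are Aczel's \cite{A1,A3}. What needs attention is their behaviour under extensions, and the two collection arguments for $\Vdash_1$.

\begin{prop} \label{axioms}
At every stage:
\begin{enumerate}
\item[(a)] $\Vdash_0$ forces $\mathrm{CZFU}+\mathrm{REA}$;
\item[(b)] $\Vdash_1$ forces $\mathrm{CZFU}_R+\mathrm{REA}$;
\item[(c)] if $\UIP$ holds, $\Vdash_1$ also forces Strong Collection.
\end{enumerate}
Moreover $V(M)$ is a model of $\mathrm{CZFU}+\mathrm{REA}$ for every locally small $M$.
\end{prop}
\begin{proof}
To force $\forall\vec x(\vf\to\psi)$ it suffices to show, for all stages and parameters, that $\psi$ is forced whenever $\vf$ is. Under either relation, a witness at the current stage suffices for $\exists$. We use Lemma \ref{basic}(c) throughout.

The axioms on $\Sp$ and Extensionality follow from the definitions of $\Sp$, $\in$ and $=$. For Union, Pairing, Bounded Separation and Infinity take
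$$\sup\bigl((\Sigma x:\bar u)\overline{u_x},\,\lambda(x,y).(u_x)_y\bigr),\quad\sup(N_2,f),\quad\sup\bigl((\Sigma x:\bar u)\vf(u_x),\,\lambda(x,p).u_x\bigr),\quad\sup(N,\nu),$$
where $f$ lists the two given elements and $\nu(n)$ is the $n$th successor of $\emptyset$. In each case the required property is logically equivalent to a bounded formula, which is true in $V(M)$.

\emph{Set Induction.} Suppose $M\Vdash\forall x((\forall y\in x)\vf(y)\to\vf(x))$, and let $i:M\to M'$. If $M'$ forces $(i\vf)(v_x)$ for all $x:\bar v$, then it forces $(i\vf)(v)$. By induction on $v\in V(M')$ it forces all these formulas.

\emph{Subset Collection.} Given $u,v\in V(M)$, let
$$c=\sup\bigl(\bar u\to\bar v,\;\lambda h.\sup(\bar u,\lambda x.v_{h(x)})\bigr).$$
Suppose that $i:M\to M'$, $w\in V(M')$, and $M'$ forces $(\forall x\in iu)(\exists y\in iv)(i\vf)(x,y,w)$. Choice gives $h:\bar u\to\bar v$ with $M'\Vdash(i\vf)(iu_x,iv_{h(x)},w)$ for all $x$. Then $ic_h$ is the required member of $ic$.

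\emph{REA.} By recursion on $u$, form a transitive set $t$ with $u\in t$: its members are $u$ and the members of the sets already formed for the $u_x$. Let $W$ be the small type $(\mathrm W n:\bar t)\overline{t_n}$. Define $g:W\to V(M)$ by letting $g(\sup(n,h))$ be $\sup(\overline{t_n},g\circ h)$ if $t_n$ is a set, and $t_n$ if it is an atom. The set $r=\sup(W,g)$ is transitive.

We show by induction on $v$ that $v\in t$ implies $v\in r$. Let $v=t_n$. Each $(t_n)_x$ equals some $v_y$, which lies in $t$. So it equals $g(h(x))$ for some $h(x):W$, and then $v=g(\sup(n,h))$. In particular $u\in r$.

Now let $i:M\to M'$, let $a=ig(\sup(n,h))$ be a set in $ir$, and suppose that $w\in V(M')$ relates every member of $a$ to a member of $ir$. Choice gives $h':\overline{t_n}\to W$ with $\langle a_x,ig(h'(x))\rangle\in w$ for all $x$. Take $b=ig(\sup(n,h'))$.

\emph{Strong Collection for $\Vdash_0$.} If $M\Vdash_0(\forall x\in u)\exists y\,\vf$, choice gives $f:\bar u\to V(M)$ with $M\Vdash_0\vf(u_x,f(x))$ for all $x$. Take $b=\sup(\bar u,f)$.

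\emph{Replacement for $\Vdash_1$.} Suppose $M\Vdash_1(\forall x\in u)\exists!y\,\vf$, and fix $x:\bar u$. There are $i:M\to M'$ and $v\in V(M')$ such that $M'$ forces $v$ to be the unique $y$ with $(i\vf)(iu_x,y)$. Amalgamate $i$ with itself, obtaining $k_0,k_1:M'\to K$. Since $k_0i=k_1i$, the stage $K$ forces $k_0v$ and $k_1v$ to be the unique solution of one and the same formula. Thus $k_0v=k_1v$, and by Lemma \ref{amalg} we have $v=if(x)$ for some $f(x)\in V(M)$. Lemma \ref{basic}(b) gives $M\Vdash_1\vf(u_x,f(x))$. Take $b=\sup(\bar u,f)$.

\emph{Strong Collection for $\Vdash_1$.} From the hypothesis we get, for each $x:\bar u$, an extension $i_x:M\to M_x$ and $f(x)\in V(M_x)$ with $M_x\Vdash_1(i_x\vf)(i_xu_x,f(x))$. Under $\UIP$ we may amalgamate over $D=\bar u$. Then $K\Vdash_1(k\vf)(ku_x,k_xf(x))$ for all $x$, so $k$ and $b=\sup(\bar u,\lambda x.k_xf(x))$ witness the conclusion.

For the last assertion, read the argument for $\Vdash_0$ with the identity as the only extension. Forcing then becomes truth in $V(M)$, and the size of $|M|$ plays no role.
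\end{proof}

\section{From sets to all setoids} \label{sec:main}

A \emph{diagram} for a formula $\vf$ of the language of categories assigns small setoids $A_X$ to its object variables and maps $h_f\in\Ext(A_X,A_Y)$ to its arrow variables $f:X\to Y$. A \emph{copy} of the diagram at stage $M$ consists of sets $u_X\in V(M)$ and isomorphisms $\alpha_X:A_X\to R(u_X)$, together with the functions $\gamma(\alpha_Yh_f\alpha_X^{-1})$. A copy supplies parameters for $\vf^{\set}$. Three facts will be needed.
\begin{enumerate}
\item[(i)] An extension $M\to M'$ takes a copy at $M$ to a copy of the same diagram at $M'$.
\item[(ii)] For any small setoid $A$, the inclusion $M\to M+A$ is an extension, and the set $\sup(|A|,\lambda a.\atom(\mathrm{inr}\,a))$ is a copy of $A$ at $M+A$.
\item[(iii)] Every set $u$ is a copy of $R(u)$. The functions from $u_X$ to $u_Y$ are exactly the copies of the arrows $A_X\to A_Y$, by Proposition \ref{graphs}.
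\end{enumerate}

\begin{thm} \label{main}
The following are provable in MLTT, for each formula $\vf$ of the language of categories.
\begin{enumerate}
\item[(a)] The full and faithful functors $R:\VV(M)\to\Std$ commute with extensions up to natural isomorphism, and every diagram for $\vf$ has a copy at some stage.
\item[(b)] Given a diagram and a copy of it at $M$,
$$\Std\models\vf\iff M\Vdash_1\vf^{\set}.$$
\item[(c)] For $\Vdash_0$ in place of $\Vdash_1$, the implication $\Leftarrow$ holds if $\vf$ is $\exists$-positive, and $\Rightarrow$ holds if $\vf$ is $\exists$-negative.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) follows from Section \ref{sec:sets} and (i)--(iii). We prove (b) and (c) by induction on $\vf$, for all stages, diagrams and copies at once. Call $\vf$ \emph{true} or \emph{forced} according as the left or the right side holds.

The translation of an equation is bounded. So by Lemma \ref{basic}(c) and Proposition \ref{graphs} an equation is forced iff it is true. The cases of $\bot$, $\land$ and $\lor$ are immediate.

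Suppose that $\psi\to\chi$ is forced and $\psi$ is true. Then $\psi$ is forced at $M$, hence so is $\chi$, and $\chi$ is true. Conversely, suppose that $\psi\to\chi$ is true and that $\psi$ is forced at an extension $M'$. Applying the induction hypothesis to the copy given by (i), we find that $\psi$ is true. So $\chi$ is true, and therefore forced at $M'$.

Suppose that a universal formula is forced. Any given setoid or arrow has a copy in an extension, by (ii) or (iii). The corresponding instance is forced there, and thus true. Conversely, suppose that it is true. Any set, or function between the appropriate sets, in any extension is a copy by (iii). The corresponding instance is true, and thus forced.

If an existential formula is forced, its witness is a copy by (iii), so the formula is true. If $\exists f\,\psi$ is true, (iii) gives a witness at $M$ itself. If $\exists X\,\psi$ is true, (ii) gives a witness in an extension, and this suffices for $\Vdash_1$.

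Only the last step is unavailable for $\Vdash_0$. The direction of the induction hypothesis is reversed precisely on entering the antecedent of an implication. So under the hypotheses of (c) that step is never called for.
\end{proof}

\begin{cor} \label{transfer}
Let $\vf$ be a sentence of the language of categories.
\begin{enumerate}
\item[(a)] If $\vf$ is $\exists$-positive and $\mathrm{CZFU}+\mathrm{REA}\vdash\vf^{\set}$, then MLTT proves $\Std\models\vf$.
\item[(b)] If $\mathrm{CZFU}_R+\mathrm{REA}+\mathrm{PAx}\vdash\vf^{\set}$, then MLTT proves $\Std\models\vf$.
\item[(c)] If $\mathrm{CZFU}+\mathrm{REA}+\mathrm{PAx}\vdash\vf^{\set}$, then $\mathrm{MLTT}+\UIP$ proves $\Std\models\vf$.
\end{enumerate}
\end{cor}
\begin{proof}
Since $\Std\models\mathrm{EP}$, Theorem \ref{main}(b) shows that $\Vdash_1$ forces PAx. By Proposition \ref{axioms} and Lemma \ref{basic}(d), the empty stage forces $\vf^{\set}$, under $\Vdash_0$ in case (a) and under $\Vdash_1$ in the other cases. Now apply Theorem \ref{main}.
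\end{proof}

\section{Collection and uniqueness of identity proofs} \label{sec:uip}

With Strong Collection, projective covers can be gathered into a family. We use the simplest instance of this. Let $\theta_0$ be the following sentence.
\begin{quote}
For every terminal $T$ and every $a:T\to X$ there are an onto arrow $q:J\to X$ and arrows $g:Y\to J$, $r:Y\to T$ with $qg=ar$, such that for every $j:T\to J$: each pullback of $g$ along $j$ is projective, and if $qj=a$ then $j$ factors through $g$.
\end{quote}
Let $\theta$ be $\mathrm{EP}\to\theta_0$. The sentence $\theta_0$ is $\exists$-positive, and $\theta$ has exactly one negative existential quantifier over objects.

\begin{lem} \label{theta}
$\mathrm{CZFU}\vdash\theta^{\set}$.
\end{lem}
\begin{proof}
Assume PAx and let $a\in X$. For each $x\in X$ there is a pair $\langle x,P\rangle$ in which $P$ is a projective set that maps onto $\{z\in\{\emptyset\}:x=a\}$. Such a $P$ is inhabited iff $x=a$. Strong Collection gives a set $J$ of such pairs containing at least one for each $x$. Let
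$$Y=\{\langle\langle x,P\rangle,p\rangle:\langle x,P\rangle\in J,\ p\in P\},$$
and let $q$ and $g$ be the first projections. Then $q$ is onto and $qg$ has the constant value $a$. A pullback of $g$ along $\langle x,P\rangle$ is in bijection with $P$. So it is projective, and it is inhabited if $x=a$.
\end{proof}

\begin{thm} \label{uip}
The following are equivalent over MLTT, where (b) and (c) are read as schemata.
\begin{enumerate}
\item[(a)] $\UIP$.
\item[(b)] Strong Collection is forced under $\Vdash_1$.
\item[(c)] $\Std\models\vf$ for every sentence $\vf$ with $\mathrm{CZFU}\vdash\vf^{\set}$.
\item[(d)] $\Std\models\theta$.
\end{enumerate}
\end{thm}
\begin{proof}
That (a) implies (b) is Proposition \ref{axioms}(c). From (b) we get (c) as in Corollary \ref{transfer}, and (c) implies (d) by Lemma \ref{theta}.

Assume (d). Since EP holds in $\Std$, so does $\theta_0$. Let $A:U$ and $a:A$, and apply $\theta_0$ to the element $a$ of $X=(A,\Id)$. As $q$ is onto, choice gives $s:A\to|J|$ with $\Id(q(s(x)),x)$ for all $x$. Let $P_x$ be the setoid of pairs $(y,e)$ with $y\in Y$ and $e:g(y)=_Js(x)$, two pairs being equal when their first components are. It is a pullback of $g$ along $s(x)$, and hence projective. The identity map $(|P_x|,\Id)\to P_x$ is onto, so it has an extensional section $m_x$. This means that
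\begin{equation} \label{const}
z=_{P_x}z'\implies\Id(m_x(z),m_x(z')).
\end{equation}
For $(y,e):|P_x|$ we have $a=q(g(y))=q(s(x))=x$ in $X$. This defines a function $t_x:|P_x|\to\Id(a,x)$, of which no extensionality is claimed.

Since $q(s(a))=a$, there is $y_0\in Y$ with $g(y_0)=_Js(a)$. By $\Id$-elimination, each $p:\Id(a,x)$ yields a proof $e(p):g(y_0)=_Js(x)$. Put
$$k_x(p)=t_x\bigl(m_x(y_0,e(p))\bigr).$$
The pairs $(y_0,e(p))$ are all equal in $P_x$. So by (\ref{const}) any two values of $k_x$ are identical. As $a$ was arbitrary, Lemma \ref{hedberg} shows that $A$ has UIP.
\end{proof}

\begin{rem}
Thus Corollary \ref{transfer} is sharp in several respects. In (a) one cannot allow even one negative existential quantifier over objects, because of $\theta$. Neither can one add PAx, because of $\theta_0$. In (b) one cannot allow Strong Collection, and in (c) the hypothesis $\UIP$ is necessary. Theorem \ref{indep}(c) below shows that the atoms are needed as well.
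\end{rem}

\section{Setoids of all setoids} \label{sec:single}

\subsection{A single model}

By an \emph{ordinary model} of CZFU we mean a setoid with extensional predicates $\in$ and $\Sp$ that satisfies the axioms, with propositions read as types. Its sets and functions form an E-category.

\begin{thm} \label{single}
In MLTT, each of the following can be constructed from any other.
\begin{enumerate}
\item[(a)] An ordinary model of CZFU whose category of sets is equivalent to $\Std$.
\item[(b)] A universal family over a locally small setoid.
\item[(c)] A locally small $M$ such that $R:\VV(M)\to\Std$ is an equivalence.
\end{enumerate}
\end{thm}
\begin{proof}
(a) to (b). Let $\Phi$ be an equivalence from the sets of the model to $\Std$, and let $A$ be the setoid of those sets. Put $F(u)=\Phi(u)$. For $p:u=v$, the identity function of $u$ is an arrow $u\to v$; let $F(p)$ be its image under $\Phi$. This is a universal family over $A$. By Bounded Separation and choice there are sets $t(u,v)=\{z\in\{\emptyset\}:u=v\}$. Now $u=v$ iff there is a function $\{\emptyset\}\to t(u,v)$. As $\Phi$ is full, this holds iff the small type $|\Ext(\Phi\{\emptyset\},\Phi\,t(u,v))|$ is inhabited. We may use that type as the equality of $A$.

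(b) to (c). Given $F$ over $A$, let $M$ consist of the pairs $(a,x)$ with $x\in F(a)$, where
$$(a,x)=_M(b,y)\iff(\exists p:a=_Ab)\,F(p)(x)=y.$$
This is a locally small setoid. Transport along any $p:a=_Aa$ is the identity, so $(a,x)=_M(a,y)$ iff $x=y$. Hence $F(a)\cong R(\sup(|F(a)|,\lambda x.\atom(a,x)))$. Thus $R$ is essentially surjective, and it is full and faithful by Proposition \ref{graphs}.

(c) to (a). By Proposition \ref{axioms}, $V(M)$ is an ordinary model.
\end{proof}

The second step applies to any family $F$ over a locally small setoid $A$. It then gives a full and faithful functor $\CC(A,F)\to\VV(M)$ that respects equality of objects.

\subsection{A graph model}

In this subsection we reason in ZFC with inaccessible cardinals, and fix one such cardinal $\kappa$. Let ETT be the extensional version of MLTT. It proves $\UIP$. In its standard model, $U$ consists of the sets of rank below $\kappa$. There every small setoid is isomorphic to some $R(u)$ with $u\in V$, as is seen by representing its equivalence classes by their membership trees. So the conditions of Theorem \ref{single} are consistent. We now construct a model in which they fail. It resembles the parametricity model of Atkey, Ghani and Johann \cite{AGJ}, in that the small types are graphs subject to an extra condition.

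Directed graphs form a presheaf category. They therefore give a model of extensional type theory \cite{Ho}, with W-types \cite{MP} and with a Hofmann--Streicher universe closed under the type formers \cite{HS2}. Contexts are graphs. A type $X$ over a graph assigns a set $X_c$ to each vertex $c$, and a span $X_c\leftarrow X_e\to X_{c'}$ to each edge $e$ from $c$ to $c'$. A term chooses elements of all these sets, compatibly with the spans. The vertices of the universe are the sets of rank below $\kappa$, and its edges are the spans of such sets.

We take for $U$ the subgraph that has all the vertices, but only the \emph{spans of bijections} as edges. This too is closed under the type formers. Indeed, the condition is tested by pulling back to the graph with two vertices and one edge between them. There it says that the type is isomorphic to a constant presheaf. Products indexed by a constant presheaf are computed pointwise. Hence $\Pi$ and W applied to constant data give constant presheaves, and so evidently do $\Sigma$, $+$ and $\Id$. The types $N$ and $N_k$ are constant. We thus have a model of ETT. Over a single vertex it is the standard model.

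Let $\Gamma$ be the graph with one vertex $\bullet$ and one loop for each permutation $\sigma$ of $\{0,1,2,3\}$. For a small type $X$ over $\Gamma$, the span at $\sigma$ determines a permutation $\mu_\sigma$ of $X_\bullet$. Terms of a function type between small types correspond to maps that commute with every $\mu_\sigma$, and similarly over subgraphs of $\Gamma$. If $X$ is a small setoid, write $x\approx y$ when $x=_Xy$ is inhabited at the vertex. As the equality is small, each $\mu_\sigma$ preserves and reflects $\approx$. Let $D$ be the small type with $D_\bullet=\{0,1,2,3\}$ and $\mu_\sigma=\sigma$, regarded as a setoid under $\Id$.

\begin{lem} \label{monodromy}
Let $F$ be a closed family over a closed locally small setoid $A$ in this model. Let $a:|A|$ and $i:D\to|F(a)|$ be terms over $\Gamma$. Then $i(d)\approx i(d')$ for all $d,d'\in D_\bullet$.
\end{lem}
\begin{proof}
The term $a$ is a graph map $\Gamma\to|A|$, giving a vertex $a_\bullet$ and loops $a_\sigma$. For any $\sigma,\tau$, the pair $(a_\sigma,a_\tau)$ is a loop of $|A|\times|A|$ at $(a_\bullet,a_\bullet)$. Since $=_A$ is small, there is an edge $\pi$ of $=_A$ over this loop whose source is $\refl(a_\bullet)$. Let $p$ be its target.

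For $x\in|F(a)|_\bullet$, let $\xi$ be the edge of $|F|$ over $a_\sigma$ from $x$ to $\mu_\sigma x$. Applying the transport term to $\pi$ and $\xi$, we get an edge over $a_\tau$ from $F(\refl(a_\bullet))(x)$ to $F(p)(\mu_\sigma x)$. That is,
$$\mu_\tau\bigl(F(\refl(a_\bullet))(x)\bigr)=F(p)(\mu_\sigma x).$$
Both transport functions are the identity up to $\approx$, so $\mu_\tau x\approx\mu_\sigma x$. Taking for $\tau$ the identity permutation, we obtain $i(\sigma d)=\mu_\sigma i(d)\approx\mu_\tau i(d)=i(d)$.
\end{proof}

\begin{thm} \label{indep}
\begin{enumerate}
\item[(a)] No closed family over a locally small setoid is provably universal in ETT. Hence ETT provides no ordinary model of CZFU whose category of sets is equivalent to $\Std$.
\item[(b)] ETT does not prove that $\CC(V,\bar R)$ satisfies $\mathrm{EP}$, or equivalently that $V$ satisfies $\mathrm{PAx}$.
\item[(c)] There is an $\exists$-positive sentence $\rho$ such that $\mathrm{CZF}\vdash\rho^{\set}$, but ETT does not prove $\Std\models\rho$.
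\end{enumerate}
\end{thm}
\begin{proof}
(a) Universality would give a term $a$ over $\Gamma$ and an isomorphism $D\cong F(a)$, contrary to Lemma \ref{monodromy}. The second claim follows by Theorem \ref{single}.

(b) Over $\Gamma$, let $u=\sup(D,\lambda d.\emptyset)$. Suppose that $b:V$ is projective and $e:R(b)\to R(u)$ is onto. Surjectivity gives a term $i:D\to\bar b$. By Lemma \ref{monodromy}, applied to $\bar R$, we have $i(0)\approx i(2)$ in $R(b)$.

Now restrict to the subgraph of $\Gamma$ with only the loops $(0\,1)$ and $(2\,3)$. Over it there is a term $D\to N_2$ that separates $\{0,1\}$ from $\{2,3\}$. Hence there is $k:D\to V$ with value $\emptyset$ on $\{0,1\}$ and $\{\emptyset\}$ on $\{2,3\}$. Put $c=\sup(D,k)$. The identity of $D$ is an onto map $R(c)\to R(u)$, so $e$ lifts to an extensional $s:R(b)\to R(c)$. Then $s(i(0))\approx s(i(2))$ in $R(c)$. But $s\circ i:D\to D$ commutes with both transpositions. So $s(i(0))$ is fixed by $(2\,3)$ and lies in $\{0,1\}$, while $s(i(2))$ is fixed by $(0\,1)$ and lies in $\{2,3\}$. This gives $\emptyset=\{\emptyset\}$, a contradiction.

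(c) Let $\rho$ say that for every $X$ there are a mono $m:X\to Y$ and arrows $s,t:E\to Y$ with the following property: if automorphisms $\alpha$ of $Y$ and $\beta$ of $E$ satisfy $s\beta=\alpha s$ and $t\beta=\alpha t$, then $\alpha$ is the identity. In CZF, take for $Y$ the transitive closure of $X$, for $E$ the membership relation on $Y$, and for $s,t$ the projections. Any such $\alpha$ preserves and reflects $\in$, so it is the identity by Set Induction and Extensionality.

In the graph model, suppose that $\rho$ holds and apply it to $X=D$ over $\Gamma$. At the vertex, the permutations $\mu_\sigma$ of $Y_\bullet$ and $E_\bullet$ are automorphisms of setoids in the standard model, and they commute with $s$ and $t$. Hence $\mu_\sigma y\approx y$ for all $y$. Then $m(\sigma d)=\mu_\sigma m(d)\approx m(d)$, so $m$ is not mono.
\end{proof}

The presentation axiom is known to hold in $V$ for extensional type theory with an inductively generated universe \cite{A2,A3}. Part (b) shows that some assumption on the universe is necessary.

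\section{Applications}

The existence of an object with a universal property is typically an $\exists$-positive statement. By Corollary \ref{transfer}(a), such a statement may be proved with all of $\mathrm{CZFU}+\mathrm{REA}$ and then used for arbitrary small setoids, with no need to represent them in $V$. Sentences of any logical form are covered by Corollary \ref{transfer}(b), which also makes the presentation axiom available. The proofs in Sections \ref{sec:forcing} and \ref{sec:main} describe a recursive translation of first-order derivations into terms of MLTT. They have not been checked in a proof assistant.

\begin{thebibliography}{99}

\bibitem{A1} Peter Aczel. The type theoretic interpretation of constructive set theory. In: \emph{Logic Colloquium '77}, North-Holland 1978, pp.\ 55--66.

\bibitem{A2} Peter Aczel. The type theoretic interpretation of constructive set theory: choice principles. In: \emph{The L.E.J. Brouwer Centenary Symposium}, North-Holland 1982, pp.\ 1--40.

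\bibitem{A3} Peter Aczel. The type theoretic interpretation of constructive set theory: inductive definitions. In: \emph{Logic, Methodology and Philosophy of Science VII}, North-Holland 1986, pp.\ 17--49.

\bibitem{AGJ} Robert Atkey, Neil Ghani and Patricia Johann. A relationally parametric model of dependent type theory. In: \emph{Proceedings of POPL 2014}, ACM 2014.

\bibitem{ABSS} Steve Awodey, Carsten Butz, Alex Simpson and Thomas Streicher. Relating first-order set theories, toposes and categories of classes. \emph{Annals of Pure and Applied Logic} 165(2014), pp.\ 428--502.

\bibitem{AW} Steve Awodey and Michael A.\ Warren. Predicative algebraic set theory. \emph{Theory and Applications of Categories} 15(2005), pp.\ 1--39.

\bibitem{EP} Jacopo Emmenegger and Erik Palmgren. Exact completion and constructive theories of sets. arXiv:1710.10685.

\bibitem{GGMS} Daniel Gratzer, H{\aa}kon Gylterud, Anders M\"ortberg and Elisabeth Stenholm. The category of iterative sets in homotopy type theory and univalent foundations. arXiv:2402.04893.

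\bibitem{He} Michael Hedberg. A coherence theorem for Martin-L\"of's type theory. \emph{Journal of Functional Programming} 8(1998), pp.\ 413--436.

\bibitem{Ho} Martin Hofmann. Syntax and semantics of dependent types. In: \emph{Semantics and Logics of Computation}, Cambridge University Press 1997, pp.\ 79--130.

\bibitem{HS} Martin Hofmann and Thomas Streicher. The groupoid interpretation of type theory. In: \emph{Twenty-five Years of Constructive Type Theory}, Oxford University Press 1998, pp.\ 83--111.

\bibitem{HS2} Martin Hofmann and Thomas Streicher. Lifting Grothendieck universes. Unpublished note, 1997.

\bibitem{MP} Ieke Moerdijk and Erik Palmgren. Wellfounded trees in categories. \emph{Annals of Pure and Applied Logic} 104(2000), pp.\ 189--218.

\bibitem{P17} Erik Palmgren. On equality of objects in categories in constructive type theory. arXiv:1708.01924.

\bibitem{P19} Erik Palmgren. From type theory to setoids and back. arXiv:1909.01414.

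\bibitem{PW} Erik Palmgren and Olov Wilander. Constructing categories and setoids of setoids in type theory. \emph{Logical Methods in Computer Science} 10(3:25)(2014), pp.\ 1--14.

\bibitem{Pi} Andrew M.\ Pitts. Setoids in intensional type theory. arXiv:2607.23671.

\bibitem{Sh1} Michael Shulman. Stack semantics and the comparison of material and structural set theories. arXiv:1004.3802.

\bibitem{Sh2} Michael Shulman. Comparing material and structural set theories. arXiv:1808.05204.

\bibitem{W} Olov Wilander. Constructing a small category of setoids. \emph{Mathematical Structures in Computer Science} 22(2012), pp.\ 103--121.

\bibitem{Y} Bokai Yao. \emph{Set Theory with Urelements.} PhD thesis, University of Notre Dame, 2023.

\end{thebibliography}
\end{document}
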